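\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\acomp}{\mathbin{;}}
\newcommand{\dcomp}{\mathbin{*}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\axa}{\mathit{Ax^a}}
\newcommand{\axd}{\mathit{Ax^d}}
\newcommand{\repr}{\mathbb{R}}
\newcommand{\vari}{\mathbb{V}}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Short completeness proofs for domain and range]{Short completeness proofs for angelic and demonic domain--range algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Jackson and Mikul\'as that finitely axiomatize the equations of binary relations with domain and range: under angelic composition with union, and under demonic composition. The first proof uses a finite labelled tree, and the second uses two copies of the algebra being represented.
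\end{abstract}

\maketitle

\section{Introduction}

A nondeterministic program can be viewed as a binary relation on states, and a test as a subset of the identity relation. The operations of domain and range turn programs into tests, and so allow assertions about programs to be written as equations~\cite{DMS}. There are two standard ways to run one relation after another. Angelic composition asks for some successful run, while demonic composition also asks that the second program can proceed from every outcome of the first.

For neither composition is the class of algebras of relations with domain and range finitely axiomatizable: see Hirsch and Mikul\'as~\cite{HM} for the angelic case and \v{S}emrl~\cite{Sem} for the demonic case. Jackson and Mikul\'as~\cite{JM} showed that the equational theories behave better. Their Theorem~3.1 gives a finite basis for angelic composition, domain, range and union, and their Theorem~4.1 gives one for demonic composition, domain and range. We reprove both, with the same axioms, as Theorems~\ref{thm-a} and~\ref{thm-d}. No result from the literature is assumed beyond the basic facts of equational logic.

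The angelic proof in~\cite{JM} removes joins using the graph homomorphism criterion of Andr\'eka and Bredikhin~\cite{AB}, shows that the free algebra has no cycles, and then builds an infinite network step by step, subject to six coherence and three saturation conditions. A related line of work describes free algebras by trees taken up to retraction, as Kambites~\cite{Kam} does for adequate semigroups and McLean~\cite{McL} does for relations with domain. We need neither saturation nor a description of a free algebra. We label the finite graph of one term by elements of an arbitrary model of the axioms, and completeness follows from two inductions on terms. The graph is the term graph of~\cite{AB,JM}. The labelling rests on a standard way of rewriting a product so that the range of one factor equals the domain of the next. This comes from Lawson's theory of Ehresmann semigroups~\cite{Law}, underlies the matching factorizations of Kudryavtseva and Laan~\cite{KL}, and also appears in the composition step of~\cite{JM}.

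The demonic proof in~\cite{JM} starts from the Wagner--Preston representation of a restriction semigroup (see~\cite{JS}) and repairs its ranges by infinitely many rounds of gluing. We keep the starting point and the plan of representing the free algebra, but replace the gluing by one formula on two copies of the algebra. The formula is modelled on Zarecki\u{\i}'s representation of ordered semigroups~\cite{Zar}. Hirsch and \v{S}emrl~\cite{HS} also combine several layers of points with a representation of that kind, for a different signature. Our formula needs only one of the two cycle-freeness conditions of~\cite{JM}, so it also strengthens their representation lemma.

\section{Basics}

For a relation $X\subseteq U\times U$ and $u\in U$, put $uX=\{v\mid (u,v)\in X\}$. We write $\dom X$ and $\ran X$ for the sets of first and second coordinates of pairs in $X$.

\begin{definition}
\emph{Domain}, \emph{range}, \emph{angelic composition} and \emph{demonic composition} are the operations
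\begin{align*}
\D(X)&=\{(u,u)\mid u\in\dom X\},\\
\R(X)&=\{(v,v)\mid v\in\ran X\},\\
X\acomp Y&=\{(u,v)\mid (u,w)\in X\text{ and }(w,v)\in Y\text{ for some }w\},\\
X\dcomp Y&=\{(u,v)\in X\acomp Y\mid uX\subseteq\dom Y\},
\end{align*}
and \emph{join} $+$ is union. Let $\sigma$ be one of the signatures $(\acomp,\D,\R,+)$ and $(\dcomp,\D,\R)$. An algebra is \emph{representable} if it embeds in $(\wp(U\times U),\sigma)$ for some set $U$. The representable algebras form the class $\repr(\sigma)$, which generates the variety $\vari(\sigma)$. An equation is \emph{valid} if it holds in $\repr(\sigma)$.
\end{definition}

In terms and abstract algebras we write either composition as juxtaposition. The two axiom systems share the following laws:
\begin{gather}
x(yz)=(xy)z,\label{ass}\\
\D(x)x=x,\qquad x\R(x)=x,\label{unit}\\
\D(\R(x))=\R(x),\qquad \R(\D(x))=\D(x),\label{fix}\\
\D(x)\D(y)=\D(y)\D(x),\qquad \R(x)\R(y)=\R(y)\R(x),\label{comm}\\
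\D(\D(x)y)=\D(x)\D(y).\label{dnorm}
\end{gather}
In an algebra satisfying them, let $E$ be the image of $\D$, the set of \emph{domain elements}. By~\eqref{fix}, $E$ is also the image of $\R$, and $\D(e)=\R(e)=e$ for $e\in E$. The set $E$ is a semilattice under composition: it is closed by~\eqref{dnorm}, commutative by~\eqref{comm} and idempotent by~\eqref{unit}. We use these facts and associativity without comment. The letters $e,f$ always denote domain elements.

\section{Angelic composition}

Write $x\le y$ for $x+y=y$. The system $\axa$ consists of \eqref{ass}--\eqref{dnorm}, the semilattice laws for $+$, and
\begin{gather}
\D(x)\D(x)=\D(x),\qquad \R(x)\R(x)=\R(x),\label{idem}\\
\D(xy)=\D(x\D(y)),\qquad \R(xy)=\R(\R(x)y),\label{cong}\\
\R(x\R(y))=\R(x)\R(y),\label{rnorm}\\
\D(x)y\le y,\qquad x\R(y)\le x,\label{below}\\
x(y+z)=xy+xz,\qquad (x+y)z=xz+yz,\label{add1}\\
\D(x+y)=\D(x)+\D(y),\qquad \R(x+y)=\R(x)+\R(y).\label{add2}
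\end{gather}
Validity of each law is immediate from the definitions.

\begin{theorem}[Jackson and Mikul\'as]\label{thm-a}
The equations $\axa$ axiomatize $\vari(\acomp,\D,\R,+)$.
\end{theorem}

We must show that a valid equation holds in every model of $\axa$. For the rest of the section, fix a model $\mathcal A$ and an assignment of elements of $A$ to the variables, and let $\bar t\in A$ be the value of a term $t$. We shall interpret terms as relations on trees labelled by $A$. Every pair satisfying $t$ will have label at most $\bar t$ (Lemma~\ref{lem-bound}), and for join-free $t$ this bound will be attained in some tree (Lemma~\ref{lem-attain}).

\subsection{Elementary properties}

By \eqref{add1} and~\eqref{add2}, all operations of $\mathcal A$ preserve $\le$.

\begin{claim}\label{cl-a}
Let $a,b\in A$ and $e,f\in E$.
\begin{enumerate}
\item[(i)] $eaf\le a$, $\D(ea)=e\D(a)$ and $\R(ae)=\R(a)e$.
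\item[(ii)] If $\R(a)=\D(b)$, then $\D(ab)=\D(a)$ and $\R(ab)=\R(b)$.
\item[(iii)] The elements $a'=a\D(b)$ and $b'=\R(a)b$ satisfy $\R(a')=\D(b')$ and $a'b'=ab$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) follows from \eqref{below}, \eqref{dnorm} and~\eqref{rnorm}. In (ii), laws \eqref{cong} and~\eqref{unit} give $\D(ab)=\D(a\D(b))=\D(a\R(a))=\D(a)$, and dually for $\R$. In (iii), both $\R(a')$ and $\D(b')$ equal $\R(a)\D(b)$ by~(i), and $a'b'=a\R(a)\D(b)b=ab$.
\end{proof}

\subsection{Labelled trees}

\begin{definition}
A \emph{labelled tree} is a finite tree with a direction on each edge, a label in $E$ on each vertex and a label in $A$ on each edge, such that an edge labelled $a$ runs from a vertex labelled $\D(a)$ to a vertex labelled $\R(a)$.
\end{definition}

Let $T$ be a labelled tree. Write $\ell(u,u)$ for the label of the vertex $u$. For $u\ne v$ there is at most one directed path from $u$ to $v$. If there is one, let $\ell(u,v)$ be the product, in order, of its edge labels; otherwise $\ell(u,v)$ is undefined. Claim~\ref{cl-a}(ii) and induction on the length of the path give
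\begin{equation}\label{ends}
\D(\ell(u,v))=\ell(u,u),\qquad \R(\ell(u,v))=\ell(v,v)
\end{equation}
whenever $\ell(u,v)$ is defined. If $\ell(u,w)$ and $\ell(w,v)$ are defined, then so is $\ell(u,v)$, and
\begin{equation}\label{concat}
\ell(u,v)=\ell(u,w)\,\ell(w,v).
\end{equation}
This is just concatenation of paths, together with \eqref{ends} and~\eqref{unit} when $w$ is $u$ or $v$.

Interpret each variable $x$ as the following relation on the vertices of $T$:
\[
x^T=\{(u,v)\mid \ell(u,v)\text{ is defined and }\ell(u,v)\le\bar x\}.
\]
Let $t^T$ be the resulting value of a term $t$ under the relational operations.

\begin{lemma}\label{lem-bound}
For every term $t$, if $(u,v)\in t^T$ then $\ell(u,v)$ is defined and $\ell(u,v)\le\bar t$.
\end{lemma}

\begin{proof}
Use induction on $t$. For a variable this is the definition. If $t=t_1+t_2$, then $(u,v)\in t_i^T$ for some $i$, so $\ell(u,v)\le\bar t_i\le\bar t$. If $t=t_1t_2$, choose $w$ with $(u,w)\in t_1^T$ and $(w,v)\in t_2^T$; then $\ell(u,v)\le\bar t_1\bar t_2$ by~\eqref{concat}. If $t=\D(r)$, then $u=v$ and $(u,w)\in r^T$ for some $w$, so $\ell(u,u)=\D(\ell(u,w))\le\D(\bar r)$ by~\eqref{ends}. The case $t=\R(r)$ is dual.
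\end{proof}

\subsection{The construction}

To attain the bound by induction, we allow an arbitrary domain element at each end of the term.

\begin{lemma}\label{lem-attain}
For every join-free term $s$ and all $e,f\in E$, there are a labelled tree $T$ and a pair $(u,v)\in s^T$ with $\ell(u,v)=e\bar sf$.
\end{lemma}

\begin{proof}
Use induction on $s$, for all $e,f$ at once.

If $s$ is a variable, take a single edge labelled $e\bar sf$, with its ends labelled by the domain and range of this element. The edge belongs to $s^T$ because $e\bar sf\le\bar s$.

If $s=\D(r)$, apply the induction hypothesis to $r$ with the domain elements $ef$ and $\R(\bar r)$. It gives $T$ and $(u,v)\in r^T$ with $\ell(u,v)=ef\bar r$. Then $(u,u)\in s^T$, and $\ell(u,u)=\D(ef\bar r)=ef\D(\bar r)=e\bar sf$. The case $s=\R(r)$ is dual.

If $s=s_1s_2$, put $a=e\bar s_1$ and $b=\bar s_2f$, and form
\[
a'=e\bar s_1\D(b),\qquad b'=\R(a)\bar s_2f
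\]
as in Claim~\ref{cl-a}(iii). The induction hypothesis gives disjoint labelled trees $T_1,T_2$ and pairs $(u,w_1)\in s_1^{T_1}$, $(w_2,v)\in s_2^{T_2}$ with $\ell(u,w_1)=a'$ and $\ell(w_2,v)=b'$. By~\eqref{ends}, the vertices $w_1$ and $w_2$ have the same label $\R(a')=\D(b')$. Identifying them produces a labelled tree $T$. Paths of $T_i$ keep their labels in $T$, so $x^{T_i}\subseteq x^T$ for each variable $x$. The relational operations preserve inclusion, so $s_i^{T_i}\subseteq s_i^T$. Hence $(u,v)\in s^T$, and $\ell(u,v)=a'b'=ab=e\bar sf$ by~\eqref{concat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-a}]
Let $s=t$ be valid. The laws \eqref{add1} and~\eqref{add2} rewrite $s$ as a join $s_1+\dots+s_n$ of join-free terms, and this rewriting is correct both in $\mathcal A$ and for relations. For each $i$, Lemma~\ref{lem-attain} with $e=\D(\bar s_i)$ and $f=\R(\bar s_i)$ gives a labelled tree $T$ and a pair
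\[
(u,v)\in s_i^T\subseteq s^T=t^T\quad\text{with}\quad\ell(u,v)=\bar s_i.
\]
By Lemma~\ref{lem-bound}, $\bar s_i\le\bar t$. Thus $\bar s\le\bar t$, and by symmetry $\bar s=\bar t$. The model and the assignment were arbitrary, so $s=t$ is a consequence of $\axa$.
\end{proof}

\section{Demonic composition}

The system $\axd$ consists of \eqref{ass}--\eqref{dnorm} and
\begin{gather}
x\D(y)=\D(xy)x,\label{twist}\\
\R(xy)\R(y)=\R(xy),\label{rord}\\
\R(\R(x))=\R(x).\label{rr}
\end{gather}

The validity of these laws is known~\cite{DJS,JM}, and is quickly checked. Both $(X\dcomp Y)\dcomp Z$ and $X\dcomp(Y\dcomp Z)$ consist of the pairs $(u,v)\in X\acomp Y\acomp Z$ with $uX\subseteq\dom Y$ and $u(X\acomp Y)\subseteq\dom Z$. Both sides of~\eqref{twist} consist of the pairs $(u,v)\in X$ with $uX\subseteq\dom Y$. The other laws follow from $\ran(X\dcomp Y)\subseteq\ran Y$ and the fact that $X\dcomp Y=X\acomp Y$ when $X$ is contained in the identity or $\ran X\subseteq\dom Y$.

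\begin{theorem}[Jackson and Mikul\'as]\label{thm-d}
The equations $\axd$ axiomatize $\vari(\dcomp,\D,\R)$.
\end{theorem}

\begin{proof}
Call a model of $\axd$ \emph{factor closed} if $ab\in E$ implies $a,b\in E$. The free model of $\axd$ on countably many generators is factor closed by Lemma~\ref{lem-free} below, and is therefore representable by Lemma~\ref{lem-rep}. So every valid equation holds in this free model, which means that it is derivable from $\axd$.
\end{proof}

\subsection{The free algebra}

The first lemma is a condensed form of the variable count in \cite[Section~4.1]{JM}.

\begin{lemma}\label{lem-free}
Free models of $\axd$ are factor closed.
\end{lemma}

\begin{proof}
The set $\{0,1\}$ under multiplication, with $\D$ and $\R$ constantly $1$, satisfies $\axd$. Let $h$ be the homomorphism from a free model to this algebra that sends each generator to $0$. Then $h(E)=\{1\}$. Conversely, every element $a$ is a product of generators and domain elements. If $h(a)=1$, no factor is a generator, so $a\in E$. Thus $E=h^{-1}(1)$, and $h(ab)=1$ forces $h(a)=h(b)=1$.
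\end{proof}

\subsection{Elementary properties}

In this section $\le$ is the semilattice order on $E$, so $e\le f$ means $ef=e$. Law~\eqref{rord} then reads $\R(xy)\le\R(y)$.

\begin{claim}\label{cl-d}
In any model of $\axd$, the following hold for all $a,b,c,d$ and all $e\in E$.
\begin{enumerate}
\item[(i)] $\R(c)\le e$ iff $ce=c$.
\item[(ii)] $\R(c)\le\D(ab)$ iff $\R(c)\le\D(a)$ and $\R(ca)\le\D(b)$.
\item[(iii)] If $\R(d)\le\R(c)\le\D(a)$, then $\R(da)\le\R(ca)$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) If $\R(c)\le e$, then $ce=c\R(c)e=c\R(c)=c$. If $ce=c$, then $\R(c)=\R(ce)\le e$ by~\eqref{rord}.

(ii) By \eqref{unit} and~\eqref{dnorm}, $\D(ca)=\D(\D(c)ca)=\D(c)\D(ca)\le\D(c)$. By (i) and~\eqref{twist}, $\R(c)\le\D(a)$ is equivalent to $\D(ca)c=c$. Applying $\D$ to this equation gives $\D(ca)=\D(c)$, which conversely implies the equation by~\eqref{unit}. Hence, for all $c$ and $a$,
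\[
\R(c)\le\D(a)\quad\text{iff}\quad\D(ca)=\D(c).
\]
So (ii) says that the ends of the chain $\D(cab)\le\D(ca)\le\D(c)$ are equal exactly when both inequalities are equalities.

(iii) Put $e=\R(ca)$. By (ii) with $b=e$, we have $\R(c)\le\D(ae)$. Thus $\R(d)\le\D(ae)$, and (ii) now gives $\R(da)\le e$.
\end{proof}

\subsection{Representing factor-closed algebras}

\begin{lemma}\label{lem-rep}
Every factor-closed model $\mathcal S$ of $\axd$ is representable on the set $S\times\{0,1\}$.
\end{lemma}

\begin{proof}
For a point $p=(c,i)$ and $a\in S$, write $pa=(ca,i)$ and $\R(p)=\R(c)$. Call $p$ \emph{upper} if $i=1$. Define $p\arr{a}q$ to mean that $\R(p)\le\D(a)$ and at least one of the following holds:
\begin{description}
\item[Step] $q=pa$;
\item[Jump] $p$ is upper, $a\notin E$ and $\R(q)\le\R(pa)$.
\end{description}
Let $a^\theta=\{(p,q)\mid p\arr{a}q\}$. The steps form two copies of the Wagner--Preston representation, and the jumps supply the missing parts of ranges. For either kind of arrow,
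\begin{equation}\label{top}
p\arr{a}q\quad\text{implies}\quad\R(q)\le\R(pa)\le\R(a),
\end{equation}
the last inequality being~\eqref{rord}. We show that $\theta$ is an embedding.

\smallskip
\textbf{Domain.} We have $\dom a^\theta=\{p\mid\R(p)\le\D(a)\}$, since each such $p$ has a step. A domain element $e$ has no jumps, so by Claim~\ref{cl-d}(i), $e^\theta$ is the identity on $\{p\mid\R(p)\le e\}$. Hence $\D(a^\theta)=\D(a)^\theta$.

\smallskip
\textbf{Range.} We need $\ran a^\theta=\{q\mid\R(q)\le\R(a)\}$. For $a\in E$ this follows from the description just given. For $a\notin E$, one inclusion is~\eqref{top}. For the other, if $\R(q)\le\R(a)$ then $(\D(a),1)\arr{a}q$ is a jump.

\smallskip
\textbf{Composition.} A point $p$ lies in $\dom(a^\theta\dcomp b^\theta)$ iff $\R(p)\le\D(a)$ and $\R(q)\le\D(b)$ whenever $p\arr{a}q$. By~\eqref{top} it suffices to test $q=pa$, so the condition is
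\begin{equation}\label{safe}
\R(p)\le\D(a)\quad\text{and}\quad\R(pa)\le\D(b).
\end{equation}
By Claim~\ref{cl-d}(ii) this is equivalent to $\R(p)\le\D(ab)$. Thus $a^\theta\dcomp b^\theta$ and $(ab)^\theta$ have the same domain. Fix $p$ in that domain. It remains to show that $p\arr{ab}r$ iff $p\arr{a}q\arr{b}r$ for some $q$.

Suppose $p\arr{a}q\arr{b}r$. If both arrows are steps, then $p\arr{ab}r$ is a step. Otherwise one is a jump. Then $p$ is upper, since steps do not change the second coordinate, and $ab\notin E$, since $\mathcal S$ is factor closed. By \eqref{top} and~\eqref{safe} we have $\R(q)\le\R(pa)\le\D(b)$, so \eqref{top} and Claim~\ref{cl-d}(iii) give $\R(r)\le\R(qb)\le\R(pab)$. Hence $p\arr{ab}r$ is a jump.

Conversely, suppose $p\arr{ab}r$. If this is a step, it is the composite of the steps $p\arr{a}pa\arr{b}r$. If it is a jump and $b\notin E$, it is the composite of the step $p\arr{a}pa$ and the jump $pa\arr{b}r$. Finally, suppose it is a jump and $b\in E$. Then $a\notin E$, because $ab\notin E$. Also $pab=pa$ by~\eqref{safe} and Claim~\ref{cl-d}(i), so $\R(r)\le\R(pa)\le b$. Thus $p\arr{a}r$ is a jump and $r\arr{b}r$ is a step.

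\smallskip
\textbf{Faithfulness.} Suppose $a^\theta=b^\theta$. The step $(\D(a),0)\arr{a}(a,0)$ then belongs to $b^\theta$. It cannot be a jump, so $\D(a)\le\D(b)$ and $a=\D(a)b$. By symmetry $\D(a)=\D(b)$, and so $a=\D(b)b=b$.
\end{proof}

\section{Conclusion and open problems}

Neither completeness theorem needs a limit construction. In the angelic case, a valid equation is verified in any model by looking at one finite tree for each join-free summand. In the demonic case, the free algebra has an explicit representation on two copies of itself.

The representation lemma of~\cite{JM} assumes that the algebra is factor closed and also that $ab=a$ implies $b\in E$. Lemma~\ref{lem-rep} drops the second assumption, which is a real restriction: it fails in the factor-closed algebra $\{0,1\}$ used in Lemma~\ref{lem-free}. Some hypothesis beyond $\axd$ is necessary, since $\repr(\dcomp,\D,\R)$ has no finite axiomatization~\cite{Sem}. Lemma~\ref{lem-rep} also represents each factor-closed model with $n$ elements on $2n$ points. This settles a special case of the following question, which was left open in~\cite{Sem}.

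\begin{question}
Is every finite member of $\repr(\dcomp,\D,\R)$ representable on a finite set?
\end{question}

\end{document}
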